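\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbn}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eid}{\stackrel{d}{=}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Semi-exponential extremes and long memory]{Extremal clusters of stationary semi-exponential processes over the full range of long memory}
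\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G70, 60F17; Secondary 60G57, 60K05.}
\keywords{Long range dependence, semi-exponential tails, random sup-measure, stable regenerative set, intersection local time, phase transition.}

\begin{abstract}
We consider stationary infinitely divisible processes with semi-exponential tails, driven by a null recurrent Markov chain whose return time has tail index $\beta$. Chen and Samorodnitsky proved extremal limit theorems for $\beta<1/2$, under a local condition on the return time. We prove such theorems for every $\beta\in(0,1)$, without that condition. If $1/(1-\beta)$ is not an integer, the limit is generated by a Cox process carried by intersections of stable regenerative sets, and it is not Gumbel when $\beta>1/2$. At the critical values $\beta=1/2,2/3,3/4,\ldots$ the limit is the independently scattered Gumbel sup-measure. We also find a necessary and sufficient condition for the partial maxima to converge in the $J_1$ topology.
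\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the largest values of a class of stationary infinitely divisible sequences with long memory. Their marginal tails are semi-exponential, that is, they behave roughly like $\exp(-x^\alpha)$ with $0<\alpha<1$. Each Poisson jump of the driving noise contributes to the process at the times when its own copy of a null recurrent Markov chain visits the origin. The return time $\varphi$ of the chain has tail index $\beta\in(0,1)$, and the memory grows with $\beta$.

Much is known about this model when the tails are heavier. For regularly varying tails, Lacaux and Samorodnitsky \cite{LS} found extremal clusters in the shape of stable regenerative sets. Samorodnitsky and Wang \cite{SW} covered all $\beta\in(0,1)$ and showed that intersections of these sets produce non-Fr\'echet limits when $\beta>1/2$. Lognormal-like tails were treated by Chen and Samorodnitsky \cite{CS22} for $\beta<1/2$, and by Chen \cite{Chen} for $\beta$ strictly between consecutive terms of the sequence $1/2,2/3,3/4,\ldots$. These results exclude semi-exponential tails.

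The semi-exponential case was studied by Chen and Samorodnitsky \cite{CS24}. They discovered that each stable regenerative set then carries a whole Poisson family of different extreme values. Their theorems assume that $\beta<1/2$ and that
\begin{equation}\label{e:doney}
\sup_n\, n\,\PP_0\{\varphi=n\}/\PP_0\{\varphi>n\}<\infty .
\end{equation}
They left longer memory open, and anticipated non-Gumbel limits there.

We solve the problem for every $\beta\in(0,1)$. We also remove \eqref{e:doney}, as well as the differentiability condition that \cite{CS24} imposes on the auxiliary function of the tail. Let $k=\lceil 1/(1-\beta)\rceil$. There are two regimes.

Suppose first that $1/(1-\beta)$ is not an integer. An extreme value then arises when $k-1$ of the largest jumps act simultaneously, together with one smaller jump. The limit is generated by a Cox process whose directing measure is a multiple stable series of intersection local times. The limit of the sample maximum has a tail of order $x^{k-2}e^{-x}$, which confirms the prediction of \cite{CS24} for these $\beta>1/2$.

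At the critical values $\beta=1-1/k$ the prediction fails, and the limit is the same as for an i.i.d.\ sequence. Here an extreme value arises from a rare meeting of $k$ jumps whose ranks all tend to infinity. Its cluster shrinks to a point after scaling, but may still contain so many times that a $(k+1)$st jump enters the centering. We show that the partial maxima fail to converge in the $J_1$ topology exactly when this happens. They always converge in the $M_1$ topology.

Several ingredients come from earlier work. The series decomposition, and the use of capacities to describe the extra jump, are from \cite{CS24}. Joint intersection local times, their discrete approximation and the associated multiple stable processes were introduced by Bai, Owada and Wang \cite{BOW}. Our critical regime parallels the one found by Bai and Wang \cite{BW} for multiple stable processes, where the limit is an independently scattered Fr\'echet sup-measure. We follow them in treating rare meetings of $k$-tuples by Poisson approximation.

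Section \ref{s:pre} introduces the tools and the limiting objects. Section \ref{s:main} defines the process, and states and proves the two limit theorems. The results on renewal sets are proved in Appendix \ref{s:A}, and those on tails and on counting $k$-tuples in Appendix \ref{s:B}.

We write $[n]=\{1,\ldots,n\}$, and call an $r$-element subset of $\bbn$ an \emph{$r$-set}. The relation $a_n\lesssim b_n$ means that $a_n/b_n$ is eventually bounded, and $a_n\asymp b_n$ means that $a_n\lesssim b_n\lesssim a_n$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. We use Karamata's theorems and the uniform convergence theorem for regularly varying functions as stated in \cite{BGT}.

\section{Preliminaries}\label{s:pre}

Fix $\alpha,\beta\in(0,1)$ and put
\[
p=1-\beta,\qquad k=\lceil 1/p\rceil,\qquad m=k-1,\qquad \rho=1-mp,\qquad C=(p/\rho)^{1/\alpha-1}.
\]
Then $m\ge1$ and $0<\rho\le p$. We call $\beta$ \emph{critical} if $kp=1$, in which case $\rho=p$ and $C=1$. Otherwise $kp>1$, $\rho<p$ and $C>1$.

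\subsection{Stable Regenerative Sets and Local Times}

Let $Z_1,Z_2,\ldots$ be i.i.d.\ subordinators with $\EE e^{-\theta Z_j(t)}=e^{-t\theta^\beta}$. Independently, let $Y_1,Y_2,\ldots$ be i.i.d.\ with density $py^{-\beta}$ on $(0,1)$. The closed range $R_j$ of $Y_j+Z_j$ is a shifted stable regenerative set. Its local time is the measure $\lambda_j$ given by
\begin{equation}\label{e:lambda}
\lambda_j([0,t])=Z_j^{\leftarrow}\big((t-Y_j)_+\big)\big/\Gamma(2-\beta),
\end{equation}
where $Z_j^\leftarrow$ is the inverse process.

The letter $\cD$ always denotes a finite partition of $(0,1]$ into intervals of the form $(a,b]$. For an $m$-set $S$, let $\lambda_S^{\cD}$ be the measure with constant density $\prod_{j\in S}(\lambda_j(D)/|D|)$ on each $D\in\cD$.

\begin{proposition}\label{p:ilt}
As the mesh of $\cD$ tends to zero, $\lambda_S^\cD$ converges weakly, in probability, to a random measure $\lambda_S$ on $[0,1]$. This measure is atomless, is carried by $\bigcap_{j\in S}R_j$, and has Lebesgue measure as its mean.
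\end{proposition}

For $m=1$ we have $\lambda_{\{j\}}=\lambda_j$. Intersection local times are constructed in a different way in \cite{BOW}. Appendix \ref{s:A} contains short proofs of the properties that we need.

\subsection{Null Recurrent Markov Chains}

Take an irreducible, aperiodic, null recurrent Markov chain on $\bbz$, with invariant measure normalized by $\pi_0=1$. Let $\mu=\sum_i\pi_i\PP_i$ be the corresponding shift invariant measure on the path space $E=\bbz^\bbz$. Write $I(\omega)=\{t:\omega_t=0\}$ for the zero set of a path, and $\varphi$ for its first positive element.

\begin{assumption}\label{a:chain}
$\overline F(n):=\PP_0\{\varphi>n\}=n^{-\beta}L(n)$, where $\beta\in(0,1)$ and $L$ is slowly varying.
\end{assumption}

Let $u_t=\PP_0\{|t|\in I\}$. The \emph{capacity} of a finite set $T\subset\bbz$ is $\cp(T)=\mu\{I\cap T\ne\emptyset\}$. The wandering rate is
\[
w_n=\cp([n])=\sum_{j=0}^{n-1}\overline F(j)\sim n^pL(n)/p.
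\]
Let $I_{1;n},I_{2;n},\ldots$ be i.i.d.\ with the law of $I\cap[n]$ under $\mu$ conditioned on $I\cap[n]\neq\emptyset$, and put $I_{S;n}=\bigcap_{j\in S}I_{j;n}$. For $t_1\le\cdots\le t_r$ in $[n]$,
\begin{equation}\label{e:incl}
\PP\{t_1,\ldots,t_r\in I_{j;n}\}=w_n^{-1}u_{t_2-t_1}\cdots u_{t_r-t_{r-1}}.
\end{equation}
Finally, define
\[
U_n=\sum_{t=0}^n u_t^k,\qquad \vartheta_n=\frac{n}{w_n^m},\qquad q_n=\frac{n}{w_n^kU_n}.
\]
The next three results hold under Assumption \ref{a:chain} and are proved in Appendix \ref{s:A}.

\begin{proposition}\label{p:renewal}
\begin{enumerate}[label=(\roman*)]
\item $\sum_{t=0}^nu_t^r\lesssim nw_n^{-r}$ for $r=1,\ldots,m$.
\item $\sum_{t\ge0}u_t^r<\infty$ for every integer $r>1/p$. In particular, $U_\infty<\infty$ if $\beta$ is not critical.
\item If $\beta$ is critical, then $U_{2n}-U_n\asymp n/w_n^k$, the sequences $U_n$ and $q_n$ are slowly varying, and $q_n\to0$.
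\end{enumerate}
\end{proposition}

\begin{theorem}\label{t:cap}
Suppose that $\beta$ is not critical. Fix a partition $\cD$ and a finite family $\cS$ of $m$-sets, and write $I_{S,D}=I_{S;n}\cap nD$. Then
\begin{equation}\label{e:cap1}
\big(U_\infty\vartheta_n^{-1}\cp(I_{S,D})\big)_{S\in\cS,\,D\in\cD}\Rightarrow\big(\lambda_S(D)\big)_{S\in\cS,\,D\in\cD}.
\end{equation}
Moreover, if $(S,D)\ne(S',D')$, then
\begin{equation}\label{e:cap2}
\mu\{I\text{ meets both }I_{S,D}\text{ and }I_{S',D'}\}=o_P(\vartheta_n).
\end{equation}
\end{theorem}

For a finite set $T\subset\bbn$, let $T[N]$ consist of its $\min(N,\#T)$ smallest elements.

\begin{theorem}\label{t:crit}
Suppose that $\beta$ is critical, and let $I_n^*=I_{\{1,\ldots,k\};n}$. Then $\PP\{I_n^*\neq\emptyset\}\sim q_n$. Conditionally on $I^*_n\ne\emptyset$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\min I_n^*/n$ converges weakly to the uniform law on $(0,1)$, and $\diam I^*_n=o_P(n)$.
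\item The sequences $\#I_n^*/U_n$ and $U_n/\#I_n^*$ are tight.
\item For any integers $1\le N_n\lesssim U_n$, the sequence $N_n/\cp(I^*_n[N_n])$ is tight.
\end{enumerate}
\end{theorem}

\subsection{Semi-Exponential Tails}\label{s:tails}

Let $h$ be positive and continuous on $[0,\infty)$, and regularly varying with index $1-\alpha$. Set
\[
Q(x)=\int_0^x\frac{dy}{h(y)},\qquad v=Q^{-1},\qquad V(x)=v(\log x)\quad(x\ge1).
\]
Then $xQ'(x)/Q(x)\to\alpha$. The functions $v$ and $v'=h\circ v$ are regularly varying with indices $1/\alpha$ and $1/\alpha-1>0$. Hence, if $s_n\to\infty$ and $0\le y_n=o(s_n)$, then
\begin{gather}
v(s_n+y)-v(s_n+y')=(1+o(1))(y-y')v'(s_n)\quad\text{uniformly in }|y|,|y'|\le y_n,\label{e:v1}\\
\sup_{0\le s\le y_n}v'(s)=o(v'(s_n)).\label{e:v2}
\end{gather}

\subsection{Random Sup-Measures}

We refer to \cite{OTV} for the space $\mathrm{SM}([0,\infty))$ of sup-measures with the sup-vague topology. Weak convergence in this space is equivalent to joint weak convergence of the values on finitely many bounded open intervals, where one uses only intervals $B$ on which the limit satisfies $\cM(B)=\cM(\overline B)$ a.s.

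Our limit is built from a random measure $\Xi$ on $[0,\infty)$. If $\beta$ is critical, $\Xi$ is Lebesgue measure. Otherwise, take a Poisson process of triples $(\Gamma_j,Y_j,Z_j)$ whose mean measure is the product of $d\gamma$ on $(0,\infty)$, of $py^{-\beta}dy$ on $(0,\infty)$, and of the law of $Z_1$. Put
\begin{equation}\label{e:Xi}
\Xi=\sum_{S:\,\#S=m}\Gamma_S^{-C}\lambda_S,\qquad\Gamma_S=\prod_{j\in S}\Gamma_j.
\end{equation}
Here $\lambda_S$ is defined on each interval $[0,a]$ by \eqref{e:lambda} and the rescaled form of Proposition \ref{p:ilt}. Only the points with $Y_j<1$ contribute on $[0,1]$. On that interval we therefore take $\Gamma_1<\Gamma_2<\cdots$ to be unit rate Poisson arrival times, independent of the i.i.d.\ pairs $(Y_j,Z_j)$.

In both cases, let $\cP$ be, given $\Xi$, a Poisson process on $[0,\infty)\times\bbr$ with mean measure $\Xi(dt)\,Ce^{-Cz}dz$. Define
\begin{equation}\label{e:M}
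\cM(B)=\sup\{z:(t,z)\in\cP,\ t\in B\},\qquad \MM(t)=\cM([0,t]).
\end{equation}
Thus, for disjoint Borel sets $B_1,\ldots,B_d$,
\[
\PP\{\cM(B_i)\le x_i,\ 1\le i\le d\}=\EE\exp\Big\{-\sum_{i=1}^de^{-Cx_i}\,\Xi(B_i)\Big\}.
\]
For critical $\beta$ this is the independently scattered Gumbel sup-measure.

\begin{proposition}\label{p:limit}
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $\Xi$ is locally finite and atomless, and charges every nonempty open interval.
\item $\cM(a\,\cdot)\eid\cM(\cdot)+H\log a$ for $a>0$, where $H=mp+\rho/C$.
\item If $\beta$ is not critical, then $\PP\{\MM(1)>x\}\asymp x^{m-1}e^{-x}$ as $x\to\infty$. In particular, $\MM(1)$ does not have a Gumbel law when $\beta>1/2$ is not critical.
\end{enumerate}
\end{proposition}

\begin{proof}
For critical $\beta$ we have $H=1$ and the claims are clear. Let $\beta$ be non-critical. The law of the Poisson process is preserved by the map $(\Gamma_j,Y_j,Z_j)\mapsto(a^p\Gamma_j,\,Y_j/a,\,a^{-1}Z_j(a^\beta\cdot))$. Marking the new objects with primes, we have $\lambda_j(a\,\cdot)=a^\beta\lambda_j'$, and so $\lambda_S(a\,\cdot)=a^{1-m+m\beta}\lambda_S'=a^\rho\lambda_S'$. Hence $\Xi(a\,\cdot)\eid a^{CH}\Xi$. This proves (ii) and reduces (i) to the interval $[0,1]$.

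Group the terms of \eqref{e:Xi} according to $S'=\{j\in S:\Gamma_j\le1\}$. This writes $\Xi([0,1])$ as a finite sum $\sum_{S'}\Gamma_{S'}^{-C}\Xi_{S'}$. Given the points $\Gamma_j\le 1$, the variable $\Xi_{S'}$ has mean $(C-1)^{r-m}/(m-r)!$, where $r=\#S'$. So $\Xi([0,1])<\infty$ a.s. For disjoint $m$-sets $S$ and a fixed interval $B$, the variables $\lambda_S(B)$ are i.i.d.\ with mean $|B|$. With Proposition \ref{p:ilt}, this gives (i).

For (iii), note that $\PP\{\MM(1)>x\}\asymp\EE[1\wedge e^{-Cx}\Xi([0,1])]$. Since $C>1$, for $r\ge1$ we have
\begin{align*}
\Psi_r(x)&:=\int_{[0,1]^r}1\wedge\big(e^{x}\gamma_1\cdots\gamma_r\big)^{-C}d\gamma\\
&=\int_0^\infty\big(1\wedge e^{C(y-x)}\big)\frac{y^{r-1}e^{-y}}{(r-1)!}\,dy\asymp x^{r-1}e^{-x}.
\end{align*}
The function $y\mapsto1\wedge y$ is subadditive and concave, so the grouping above bounds the expectation by a constant times $e^{-Cx}+\sum_{r=1}^m\Psi_r(x)$. For the lower bound, keep only $S=[m]$. The density of $(\Gamma_1,\ldots,\Gamma_m)$ is at least $e^{-1}$ on $\{0<\gamma_1<\cdots<\gamma_m<1\}$. So the expectation is at least a constant times $\EE[1\wedge\lambda_{[m]}([0,1])]\,\Psi_m(x)$.
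\end{proof}

\section{Extremal Limit Theorems for Every Memory Parameter}\label{s:main}

The process under study is that of \cite{CS24}:
\begin{equation}\label{e:X}
X_t=\int_E\one\{\omega_t=0\}\,M(d\omega),\qquad t\in\bbz.
\end{equation}
Here $M$ is an infinitely divisible random measure with control measure $\mu$ and constant local characteristics $(\sigma^2,\nu,b)$; see \cite{Sam}. Write $\overline\nu(x)=\nu((x,\infty))$.

\begin{assumption}\label{a:tail}
For some $c>0$ and some positive continuous function $h$, regularly varying with index $1-\alpha\in(0,1)$,
\[
\overline\nu(x)\sim c\exp\Big\{-\int_1^x\frac{dy}{h(y)}\Big\},\qquad x\to\infty.
\]
\end{assumption}

After changing $h$ on a bounded interval, we may assume that $\overline\nu(x)\sim e^{-Q(x)}$, in the notation of Section \ref{s:tails}. The scaling constant is
\[
a_n=h(V(w_n))=v'(\log w_n),
\]
which tends to infinity. For critical $\beta$ the centering requires one more sequence. Put $g_n(\gamma)=(V(w_n)-V(w_n/\gamma))/a_n$ for $0<\gamma\le w_n$, and
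\[
\Delta_n(z)=\Big\{\gamma\in[1,w_n]^k:\sum_{i=1}^kg_n(\gamma_i)<z\Big\},\qquad G_n(z)=\frac{\Leb(\Delta_n(z))}{k!}.
\]
On $[0,kV(w_n)/a_n]$ the function $G_n$ increases continuously and strictly from $0$ to $(w_n-1)^k/k!$. So for large $n$ there is a unique $\zeta_n$ with
\[
q_nG_n(\zeta_n)=1.
\]
Lemma \ref{l:count} shows that $\zeta_n\asymp\log(1/q_n)$, so that $\zeta_n\to\infty$ and $\zeta_n=o(\log n)$. The centering is
\begin{equation}\label{e:bn}
b_n=\begin{cases}
mV(w_n)+V(\vartheta_n/U_\infty)&\text{if $\beta$ is not critical},\\
kV(w_n)-a_n\zeta_n+V(U_n)&\text{if $\beta$ is critical}.
\end{cases}
\end{equation}

\begin{theorem}\label{t:SM}
Let Assumptions \ref{a:chain} and \ref{a:tail} hold, with any $\alpha,\beta\in(0,1)$. Put $\cM_n(B)=\max\{X_t:t\in\bbn\cap nB\}$. Then, with $\cM$ given by \eqref{e:M},
\[
\frac{\cM_n(\cdot)-b_n}{a_n}\Rightarrow\cM(\cdot)\quad\text{in }\mathrm{SM}([0,\infty)).
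\]
\end{theorem}

\begin{theorem}\label{t:D}
Under the same assumptions, put $\MM_n(t)=\max\{X_i:1\le i\le nt\vee1\}$. Then
\[
\Big\{\frac{\MM_n(t)-b_n}{a_n}\Big\}_{t>0}\Rightarrow\{\MM(t)\}_{t>0}\quad\text{in }\big(D(0,\infty),M_1\big).
\]
The convergence holds in the $J_1$ topology if and only if
\begin{equation}\label{e:J1}
V(U_n)=o(a_n).
\end{equation}
In particular, it holds in the $J_1$ topology for every non-critical $\beta$.
\end{theorem}

\begin{remark}
For $\beta<1/2$ we have $m=1$, and $1/U_\infty$ is the constant $c_\infty$ of \cite{CS24}. The limit in \cite{CS24} is directed by $\Gamma(2-\beta)\Xi$, so it equals $\cM+C^{-1}\log\Gamma(2-\beta)$ in law. It is obtained by replacing $\vartheta_n$ in \eqref{e:bn} with $\Gamma(2-\beta)\vartheta_n\sim n^\beta/(\Gamma(1-\beta)L(n))$. (The arXiv version of \cite{CS24} prints a different constant in this sequence.) Thus our theorems contain those of \cite{CS24}. They also cover return times for which the strong renewal theorem fails, as can happen when $\beta\le1/2$; see \cite{CD}.
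\end{remark}

\begin{remark}
Let $\beta$ be critical. Suppose that $L$ has a finite positive limit, that $xh'(x)=O(h(x))$, and that the strong renewal theorem \eqref{e:SRT} holds. Then $q_n\sim(\Gamma(\beta)\Gamma(2-\beta))^k/\log n$, and \eqref{e:J1} holds. Since $v''(s)/v'(s)=O(1/s)$, we have $g_n(\gamma)=\log\gamma+o(1)$ when $\log\gamma=O(\log\log n)$. Hence $G_n(\zeta_n)\sim e^{\zeta_n}\zeta_n^{k-1}/(k!\,(k-1)!)$, and
\[
\zeta_n=\log\log n-(k-1)\log\log\log n+\log\frac{k!\,(k-1)!}{(\Gamma(\beta)\Gamma(2-\beta))^k}+o(1).
\]
If instead $L(n)\sim\exp\{-(\log n)^\delta\}$ with $0<\delta<1$, then $\log U_n\sim k(\log n)^\delta$ by Proposition \ref{p:renewal}(iii). In this case \eqref{e:J1} holds for $\delta<1-\alpha$ and fails for $\delta>1-\alpha$.
\end{remark}

As in \cite{CS24}, we separate the jumps larger than $1$ and list them in decreasing order. Let $V_\nu(x)=\inf\{y\ge1:\overline\nu(y)\le1/x\}$ for $x>1/\overline\nu(1)$, and $V_\nu(x)=0$ otherwise. Since $\overline\nu\sim e^{-Q}$,
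\begin{equation}\label{e:Vnu}
V_\nu(x)=v(\log x+o(1)),\qquad x\to\infty.
\end{equation}
For each $n$ we may assume that
\[
X_t=X_t^{(2)}+\sum_{j\ge1}\xi_j\one\{t\in I_j\},\quad t\in[n],\qquad\text{where }\xi_j=V_\nu(w_n/\Gamma_j).
\]
Here and below we drop $n$ from $I_{j;n}$ and $I_{S;n}$. The unit rate Poisson arrival times $(\Gamma_j)$, the sets $(I_j)$ and the process $X^{(2)}$ are independent. The last of these is given by \eqref{e:X} with $\nu$ restricted to $(-\infty,1]$. It is stationary, and $\EE \exp X_0^{(2)}<\infty$. We write
\[
x_t=\frac{X_t-b_n}{a_n},\qquad X_t^{[K]}=X_t^{(2)}+\sum_{j:\,\Gamma_j>K}\xi_j\one\{t\in I_j\}.
\]
The pairs $(\Gamma_j,I_j)$ with $\Gamma_j>K$ form a Poisson process independent of those with $\Gamma_j\le K$. We have $X_t^{[K]}\le X_t$ and $\PP\{X_t^{[K]}\ne X_t\}\le K/w_n$. For $y\geq 1$ and $T\subset[n]$, the number of $j$ with $\Gamma_j>K$, $\xi_j>y$ and $I_j\cap T\ne\emptyset$ is Poisson with mean
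\begin{equation}\label{e:mean}
(\overline\nu(y)-K/w_n)_+\,\cp(T).
\end{equation}

Both theorems rest on the following description of the high values. Let $W_A=[0,1]\times(-A,\infty)$.

\begin{proposition}\label{p:clusters}
Fix $A,\eta>0$. There is a point process $\cP'$ on $W_A$, contained in $\cP$ and equal to $\cP|_{W_A}$ with probability at least $1-\eta$, with the following property. For each $n$ there is a finite random family of \emph{clusters} $(T_i,z_i)$, where $\emptyset\ne T_i\subset[n]$ and $z_i>-A$, such that for every $\epsilon>0$:
\begin{enumerate}[label=(\alph*)]
\item $\sum_i\delta_{(\min T_i/n,\,z_i)}\Rightarrow\cP'$ as finite measures, and $\max_i\diam T_i=o_P(n)$;
\item with probability at least $1-\eta-o(1)$,
\[
x_t\le\epsilon+\max\big(\{-A\}\cup\{z_i:t\in T_i\}\big)\quad\text{for all }t\in[n];
\]
\item whp, $\max_{t\in T_i}x_t\ge z_i-\epsilon$ for all $i$;
\item if \eqref{e:J1} holds, then whp $x_{\min T_i}\ge z_i-\epsilon$ for all $i$.
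\end{enumerate}
For critical $\beta$ one may take $\eta=0$.
\end{proposition}

Its proof starts from a rough statement that is common to both regimes. Note that $\lfloor1/p\rfloor$ equals $k$ for critical $\beta$, and $m$ otherwise.

\begin{proposition}\label{p:local}
There is a sequence $\kappa_n\to\infty$ with $\log\kappa_n=o(\log n)$ such that the following holds for every $A>0$. Whp, each $t\in[n]$ with $x_t>-A$ belongs to at least $\lfloor1/p\rfloor$ of the sets $I_j$ with $\Gamma_j\le\kappa_n$.
\end{proposition}

We first deduce Theorem \ref{t:SM} from Proposition \ref{p:clusters}.

\begin{proof}[Proof of Theorem \ref{t:SM}]
Let $B_1,\ldots,B_d\subset[0,1]$ be intervals. Almost surely no point of $\cP$ lies above their endpoints. So by (a), whp each $T_i$ is either contained in or disjoint from each $nB_l$. By (b) and (c), with probability at least $1-\eta-o(1)$,
\[
\Big|\frac{\cM_n(B_l)-b_n}{a_n}\vee(-A)-\max\big(\{-A\}\cup\{z_i:\min T_i\in nB_l\}\big)\Big|\le\epsilon,\qquad 1\le l\le d.
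\]
Apply (a), then let $\epsilon,\eta\to0$ and $A\to\infty$. This gives joint convergence on subintervals of $[0,1]$.

Now fix $N\in\bbn$. We have $\cM_n(B)=\cM_{nN}(B/N)$ and $a_{nN}\sim a_n$. Take $B=[0,1]$ and compare the limits of the two sides, using Proposition \ref{p:limit}(ii). This shows that
\begin{equation}\label{e:types}
(b_{nN}-b_n)/a_n\to H\log N.
\end{equation}
Hence $(\cM_n-b_n)/a_n$ converges jointly on subintervals of $[0,N]$ to $\cM(\cdot/N)+H\log N$, which has the law of $\cM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
For $0\le\eta\le1$, let $\Sigma_\eta$ be the set of sequences $\sigma_1\ge\sigma_2\ge\cdots\ge0$ with $\sigma_1\le p+\eta$ and $\sum_i\sigma_i\le1+\eta$. These sequences satisfy $\sigma_i\le2/i$. So $\Sigma_\eta$ is compact in the supremum norm, and $\Phi(\sigma)=\sum_i\sigma_i^{1/\alpha}$ is continuous on it. A maximizer of $\Phi$ on $\Sigma_0$ has sum $1$ and, by strict convexity, at most one coordinate in $(0,p)$. The only maximizer is therefore
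\[
\sigma^*=(\underbrace{p,\ldots,p}_{m},\rho,0,0,\ldots).
\]
Fix $\delta\in(0,p)$. By compactness there is $\eta>0$ such that
\begin{equation}\label{e:stab}
\sigma\in\Sigma_\eta,\quad\Phi(\sigma)\ge\Phi(\sigma^*)-\eta\qquad\Longrightarrow\qquad\|\sigma-\sigma^*\|_\infty<\delta.
\end{equation}

For $t\in[n]$, let $\sigma(t)$ list in decreasing order the numbers $Q(\xi_j)/\log n$ with $t\in I_j$. By \eqref{e:Vnu}, whp $\sigma_1(t)\le Q(\xi_1)/\log n\le p+\eta$ for all $t$. For $0<\theta<1$,
\[
\EE\exp\Big\{\theta\sum_jQ(\xi_j)\one\{t\in I_j\}\Big\}=\exp\int_{(1,\infty)}(e^{\theta Q}-1)\,d\nu<\infty.
\]
Choose $\theta$ with $\theta(1+\eta)>1$. Markov's inequality and a union bound show that whp $\sigma(t)\in\Sigma_\eta$ for all $t\in[n]$. In the same way, whp $\max_{t\in[n]}X_t^{(2)}\le2\log n=o(v(\log n))$.

The function $v(s)/s$ is bounded near $0$ and regularly varying with positive index. By the uniform convergence theorem,
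\[
v(s\log n)/v(\log n)=s^{1/\alpha}+s\cdot o(1)\quad\text{uniformly in }s\in[0,2].
\]
So whp $X_t\le(\Phi(\sigma(t))+o(1))v(\log n)$ for all $t\in[n]$. In both cases of \eqref{e:bn} we have $b_n\sim\Phi(\sigma^*)v(\log n)$, while $a_n\asymp v(\log n)/\log n$. By \eqref{e:stab}, whp every $t$ with $x_t>-\sqrt{\log n}$ has $\sigma_i(t)>p-\delta$ for all $i\le\lfloor1/p\rfloor$.

For large $n$, the inequality $Q(\xi_j)>(p-\delta)\log n$ implies that $\Gamma_j<w_n\overline\nu(V(n^{p-\delta}))\le n^{2\delta}$. Since $\delta$ is arbitrary, we may take $\kappa_n=n^{2\delta_n}$ with $\delta_n\to0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:clusters} for non-critical $\beta$]
Let $\cS_K$ be the family of $m$-subsets of $\{j:\Gamma_j\le K\}$. We shall use the relations
\begin{equation}\label{e:ratio}
\vartheta_n/w_n=n/w_n^k\to0,\qquad a_n/v'(\log(\vartheta_n/U_\infty))\to C>1.
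\end{equation}

\emph{Step 1: reduction to finitely many large jumps.} We claim that
\begin{equation}\label{e:trunc}
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\Big\{x_t>-A\text{ for some }t\in[n]\setminus\bigcup_{S\in\cS_K}I_S\Big\}=0.
\end{equation}
Fix $\delta>0$ and $C'\in(1,C)$. By \eqref{e:v1} and \eqref{e:Vnu}, uniformly in $\gamma\in[\delta,\kappa_n]^m$,
\begin{align*}
y(\gamma)&:=b_n-Aa_n-\sum_{i=1}^mV_\nu(w_n/\gamma_i)\\
&=V(\vartheta_n/U_\infty)+a_n\Big[(1+o(1))\sum_{i=1}^m\log\gamma_i+O(1)\Big].
\end{align*}
By \eqref{e:v1} and \eqref{e:ratio}, $Q(y(\gamma))\ge\log\vartheta_n+C'\sum_i\log\gamma_i-O(1)$. Lemma \ref{l:subexp} then gives $\vartheta_n\PP\{X_0>y(\gamma)\}\le c\prod_i\gamma_i^{-C'}$ for large $n$, with $c$ independent of $n$ and $\gamma$.

Count the pairs $(t,S)$ such that $\#S=m$, $t\in I_S$, $x_t>-A$, and the vector $(\Gamma_j)_{j\in S}$ lies in $\Lambda=[\delta,\kappa_n]^m\setminus[\delta,K]^m$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, their expected number is
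\[
\frac{\vartheta_n}{m!}\int_\Lambda\PP\{X_0>y(\gamma)\}\,d\gamma\le c\int_{[\delta,\infty)^m\setminus[\delta,K]^m}\prod_{i=1}^m\gamma_i^{-C'}d\gamma.
\]
This bound tends to $0$ as $K\to\infty$. By Proposition \ref{p:local}, the probability in \eqref{e:trunc} exceeds it by at most $\PP\{\Gamma_1<\delta\}+o(1)$. Letting $\delta\to0$ proves \eqref{e:trunc}.

Write $\cP$ as a superposition of conditionally independent Poisson processes, one for each term of \eqref{e:Xi}. Let $\cP'$ be the part of $\cP|_{W_A}$ that comes from $S\in\cS_K$. Since $\cP(W_A)<\infty$, we can fix $K$ so large that $\PP\{\cP'\ne\cP|_{W_A}\}\le\eta$ and the upper limit in \eqref{e:trunc} is at most $\eta$. From now on we condition on the points $\Gamma_j\le K$, so that $\cS_K$ is a fixed finite family. We may assume that it is nonempty.

\emph{Step 2: the clusters.} For $S\in\cS_K$ and $\Gamma_j>K$, put
\[
z_{S,j}=\Big(\sum_{i\in S}\xi_i+\xi_j-b_n\Big)\Big/a_n.
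\]
The clusters are the pairs $(I_S\cap I_j,z_{S,j})$ with $I_S\cap I_j\ne\emptyset$ and $z_{S,j}>-A$. The inequality $z_{S,j}>z$ reads $\xi_j>y_S(z)$, where
\[
y_S(z)=V(\vartheta_n/U_\infty)+a_n(z+\log\Gamma_S+o(1)).
\]
By \eqref{e:v1} and \eqref{e:ratio},
\begin{equation}\label{e:int}
\overline\nu(y_S(z))-K/w_n\sim\overline\nu(y_S(z))\sim U_\infty\vartheta_n^{-1}\,\Gamma_S^{-C}e^{-Cz}.
\end{equation}
Let $y_*=\min_{S\in\cS_K}y_S(-A)$, so that $\overline\nu(y_*)\lesssim1/\vartheta_n$.

Fix a partition $\cD$. By \eqref{e:cap2}, whp no set $I_j$ with $\Gamma_j>K$ and $\xi_j>y_*$ meets two of the sets $I_{S,D}$. On this event each cluster lies in a single $nD$. Since $\cD$ is arbitrary, the diameters are $o_P(n)$.

Now count the $j$ with $\Gamma_j>K$ for which $z<z_{S,j}\le z'$ and $I_j$ meets $I_{S,D}$ but no other $I_{S',D'}$. Here $-A\le z<z'\le\infty$. Given the sets $I_i$ with $\Gamma_i\le K$, these counts are Poisson. They are independent for distinct pairs $(S,D)$ and for disjoint ranges of heights. By \eqref{e:mean}, \eqref{e:int} and Theorem \ref{t:cap}, their conditional means converge jointly in law to
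\[
\Gamma_S^{-C}\lambda_S(D)\big(e^{-Cz}-e^{-Cz'}\big).
\]
These are the conditional means for $\cP'$, so (a) holds.

\emph{Step 3: the values of the process.} By \eqref{e:ratio}, whp no time belongs to $k$ of the sets $I_i$ with $\Gamma_i\le K$. On this event $X_t=\sum_{i\in S}\xi_i+X_t^{[K]}$ for all $S\in\cS_K$ and $t\in I_S$.

Call $t$ \emph{bad} if $X_t^{[K]}>y_*$ and $X_t^{[K]}$ exceeds its largest summand $\xi_j$ by more than $\epsilon a_n$. The process $X^{[K]}$ is independent of $I_S$, and $\EE\#I_S=\vartheta_n$. By Lemma \ref{l:subexp}, the expected number of bad times in $I_S$ is at most
\[
\vartheta_n\big(o(\overline\nu(y_*))+K/w_n\big)\to0.
\]
So whp every $t\in I_S$ with $x_t>-A$ satisfies $x_t\le z_{S,j}+\epsilon$ for some $j$ with $\Gamma_j>K$ and $t\in I_j$. Together with Step 1, this gives (b).

Finally, $x_{\min T_i}\ge z_i+X^{(2)}_{\min T_i}/a_n$ for every cluster. The number of clusters is tight, they are independent of the stationary process $X^{(2)}$, and $a_n\to\infty$. This proves (c) and (d).
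\end{proof}

\begin{proof}[Proof of Proposition \ref{p:clusters} for critical $\beta$]
For a $k$-set $S$ and a real number $z$, put
\begin{equation}\label{e:Hn}
\begin{split}
z_S&=\zeta_n-\sum_{j\in S}\frac{V(w_n)-\xi_j}{a_n},\\
\cH_n(z)&=\Big\{S:\ \#S=k,\ \sum_{j\in S}\frac{V(w_n)-\xi_j}{a_n}<z\Big\}.
\end{split}
\end{equation}
Thus $z_S>z$ if and only if $S\in\cH_n(\zeta_n-z)$. The clusters are the pairs $(I_S,z_S)$ with $S\in\cH:=\cH_n(\zeta_n+A)$ and $I_S\ne\emptyset$. We take $\cP'=\cP|_{W_A}$.

\emph{Step 1: Poisson approximation.} Condition on the sequence $(\Gamma_j)$. By Lemma \ref{l:count},
\begin{equation}\label{e:count}
q_n\#\cH_n(\zeta_n-z)\to e^{-z},\qquad z\in\bbr,
\end{equation}
and the number $P_n$ of pairs $S,S'\in\cH$ with $S\cap S'\ne\emptyset$ is $o(q_n^{-2})$. Choose $\epsilon_n\to0$ so slowly that $P_nq_n^2/\epsilon_n^2\to0$. By Theorem \ref{t:crit}(ii), the expected number of clusters with $\#I_S<\epsilon_nU_n$ tends to $0$. We may ignore these clusters when proving (a).

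Let $\mathcal R\subset W_A$ be a finite union of rectangles, possibly unbounded above. For $S\in\cH$ put
\[
\chi_S=\one\{\#I_S\ge\epsilon_nU_n,\ (\min I_S/n,z_S)\in\mathcal R\}.
\]
By \eqref{e:count} and Theorem \ref{t:crit}, $\sum_S\EE\chi_S\to\int_{\mathcal R}e^{-z}\,dt\,dz$. If $\#(S\cap S')=r$ with $1\le r\le m$, then \eqref{e:incl} and Proposition \ref{p:renewal}(i) give
\[
\EE\chi_S\chi_{S'}\le\frac{\EE[\#I_S\,\#I_{S'}]}{\epsilon_n^2U_n^2}=\frac{w_n^{r-2k}}{\epsilon_n^2U_n^2}\sum_{s,t\in[n]}u_{t-s}^r\lesssim\frac{q_n^2}{\epsilon_n^2}.
\]
Each $\chi_S$ is independent of the family $\{\chi_{S'}:S'\cap S=\emptyset\}$. Under this condition the Chen--Stein bound \cite[Theorem 1]{AGG} states that
\[
\Big|\PP\Big\{\sum_S\chi_S=0\Big\}-e^{-\sum_S\EE\chi_S}\Big|\le\sum_{S\cap S'\ne\emptyset}\big(\EE\chi_S\,\EE\chi_{S'}+\one\{S\ne S'\}\EE\chi_S\chi_{S'}\big).
\]
The right side is $O(P_nq_n^2/\epsilon_n^2)$, and so tends to $0$. When the limit is simple, convergence of means and of void probabilities on finite unions of rectangles implies weak convergence \cite[Proposition 3.22]{Res}. This proves the first part of (a). The second follows from Theorem \ref{t:crit}(i) and a union bound over $\cH$.

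\emph{Step 2: the upper bound.} Enlarge $\kappa_n$ in Proposition \ref{p:local} so that $\zeta_n=o(\log\kappa_n)$, keeping $\log\kappa_n=o(\log n)$. Let $\cS$ be the family of $k$-subsets of $\{j:\Gamma_j\le\kappa_n\}$. By Lemma \ref{l:count}, a.s.\ $\cH\subset\cS$ for large $n$. Since $n(\kappa_n/w_n)^{k+1}\to0$, whp no time belongs to $k+1$ of the sets $I_j$ with $\Gamma_j\le\kappa_n$. On this event
\begin{equation}\label{e:split}
x_t=z_S+x_t'\quad\text{for }S\in\cS,\ t\in I_S,\qquad\text{where }x'_t=\frac{X_t^{[\kappa_n]}-V(U_n)}{a_n}.
\end{equation}
In view of Proposition \ref{p:local}, (b) will follow if whp
\begin{equation}\label{e:goal}
x_t'\le\epsilon+(-A-z_S)_+\quad\text{for all }S\in\cS,\ t\in I_S.
\end{equation}

For large $n$, every $S\in\cS$ has $-z_S\le2k\log\kappa_n$. Also $\EE\#I_S=q_nU_n$. Fix $B\ge2$, condition on the points $\Gamma_j\le\kappa_n$, and apply Lemma \ref{l:rest}(i) with $N_n=U_n$. For large $n$, the conditional probability that \eqref{e:goal} fails is at most
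\begin{equation}\label{e:fail}
c_0e^{-B\epsilon}\,q_n\sum_{S\in\cS}e^{-B(-A-z_S)_+}.
\end{equation}
Lemma \ref{l:count} applies to every admissible sequence $z_n$. Hence, a.s., $\#\cH_n(z+1)/\#\cH_n(z)\to e$ uniformly in $\zeta_n\le z\le 3k\log\kappa_n$. With \eqref{e:count}, this shows that a.s., for large $n$,
\[
q_n\#\cH_n(\zeta_n+A+i)\le2e^A3^i\quad\text{for all integers }0\le i\le2k\log\kappa_n+1.
\]
So the upper limit of \eqref{e:fail} is a.s.\ at most $2c_0e^{A-B\epsilon}\sum_{i\ge0}3^{i+1}e^{-2i}$. Letting $B\to\infty$ proves \eqref{e:goal}, and hence (b).

\emph{Step 3: the values on a cluster.} Let $1\le N_n\lesssim U_n$ be integers. Condition on the points $\Gamma_j\le\kappa_n$, fix $S\in\cS$, and condition also on $I_S\ne\emptyset$. By Theorem \ref{t:crit}, Lemma \ref{l:rest}(ii) applies to the set $I_S$ with the sequence $U_n$, and to the set $I_S[N_n]$ with the sequence $N_n$. Since $q_n\#\cH$ stays bounded, \eqref{e:split} and a union bound show that whp every cluster satisfies
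\begin{equation}\label{e:profile}
\Big|\max_{t\in I_S}x_t-z_S\Big|\le\epsilon,\qquad\Big|\max_{t\in I_S[N_n]}x_t-z_S+\frac{V(U_n)-V(N_n)}{a_n}\Big|\le\epsilon.
\end{equation}
The first inequality gives (c). The second, with $N_n=1$, gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
Write $f_n=(\MM_n-b_n)/a_n$. The proof of Theorem \ref{t:SM} gives convergence of the finite-dimensional distributions. The paths are nondecreasing and $\MM$ has no fixed discontinuities, so $M_1$ convergence follows; see \cite[Corollary 12.5.1]{Whitt}.

Suppose that \eqref{e:J1} holds. By (b) and (d), with probability at least $1-\eta-o(1)$, the function $f_n\vee(-A)$ is uniformly within $\epsilon$ of
\[
t\mapsto\max\big(\{-A\}\cup\{z_i:\min T_i\le nt\}\big)
\]
on $[1/n,1]$. Fix $t_0\in(0,1)$. Since $\Xi$ is atomless, the points of $\cP'$ a.s.\ have distinct time coordinates, none equal to $t_0$ or $1$. By (a) and the continuous mapping theorem, these step functions converge in $(D[t_0,1],J_1)$ to the corresponding function of $\cP'$. Let $\epsilon,\eta\to0$. Then let $A\to\infty$, which is possible because $\MM(t_0)>-\infty$ a.s. This gives $J_1$ convergence on $[t_0,1]$. By \eqref{e:types} it extends to every compact subinterval of $(0,\infty)$.

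Suppose now that \eqref{e:J1} fails. Then $\beta$ is critical, and $V(U_n)\ge ca_n$ along a subsequence for some $c>0$. Along this subsequence put $N_n=\lceil\exp Q(V(U_n)-ca_n)\rceil$. Then $1\le N_n\le2U_n$, and $V(N_n)=V(U_n)-ca_n+o(a_n)$ by \eqref{e:v2}. The functional
\[
\psi(f)=\inf_{1/4\le t\le1}|f(t)-f(1)+c|
\]
is $J_1$ continuous on $D[1/4,1]$. The process $\MM$ takes finitely many values on $[1/4,1]$, and a.s.\ no two heights of $\cP$ differ by exactly $c$. So $\psi(\MM)>0$ a.s.

Take $A=c+1$. Consider the event that there is exactly one cluster $(I_S,z_S)$, and that it has $z_S>0$ and $\min I_S>n/2$. By (a), its probability has a positive limit $\pi_*$. Let $\epsilon<1/2$. On this event, (b) and \eqref{e:profile} show that, up to an event of vanishing probability,
\[
|f_n(1)-z_S|\le\epsilon,\qquad\big|f_n\big(\max I_S[N_n]/n\big)-z_S+c\big|\le\epsilon.
\]
Hence $\limsup_n\PP\{\psi(f_n)\le2\epsilon\}\ge\pi_*$ for every such $\epsilon$. By the portmanteau theorem, $J_1$ convergence would imply $\PP\{\psi(\MM)=0\}\ge\pi_*$, a contradiction.
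\end{proof}

\appendix

\section{Intersections, Capacities and Local Times}\label{s:A}

For $\beta>1/2$, Assumption \ref{a:chain} alone implies the strong renewal theorem
\begin{equation}\label{e:SRT}
u_n\sim\frac{n^{\beta-1}}{\Gamma(\beta)\Gamma(1-\beta)L(n)}\sim\frac1{\Gamma(\beta)\Gamma(2-\beta)\,w_n};
\end{equation}
see \cite{GL,CD}. The proofs use it only when $m\ge2$, that is, when $\beta>1/2$.

\begin{proof}[Proof of Proposition \ref{p:ilt}]
The potential density of $Z_j$ is $x^{\beta-1}/\Gamma(\beta)$. Moreover, $\int_0^tpy^{-\beta}(t-y)^{\beta-1}dy=\Gamma(\beta)\Gamma(2-\beta)$. With the Markov property this gives, on $[0,1]$,
\[
\EE\lambda_j(dt)=dt,\qquad\EE[\lambda_j(ds)\lambda_j(dt)]=\phi(s,t)\,ds\,dt,\qquad\phi(s,t)=\frac{|t-s|^{-p}}{\Gamma(\beta)\Gamma(2-\beta)}.
\]
Let $\mathsf A_\cD$ be the operator of averaging over the cells of $\cD$. By independence, for continuous $f$,
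\[
\EE\big[\lambda_S^\cD(f)\lambda_S^{\cD'}(f)\big]=\iint f(s)f(t)\big[(\mathsf A_\cD\otimes\mathsf A_{\cD'})\phi\big]^m(s,t)\,ds\,dt.
\]
Since $mp<1$, we have $\phi\in L^m([0,1]^2)$. Its averages converge to it in $L^m$ as both meshes tend to $0$. Hence $\lambda^\cD_S(f)$ is Cauchy in $L^2$. Applying this to a countable dense set of functions $f$ gives the limit measure $\lambda_S$. It satisfies $\EE\lambda_S(f)=\int f$ and $\EE\lambda_S(f)^2=\iint f(s)f(t)\phi^m$.

It follows that $\EE\lambda_S(B)^2\le c|B|^{1+\rho}$ for intervals $B$. Covering $[0,1]$ by short intervals shows that $\lambda_S$ has no atoms. If an open interval misses $R_j$ for some $j\in S$, then $\lambda_S^\cD$ vanishes on each compact subinterval once the mesh is small. This gives the claim about the support.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:renewal}]
Let $f$ be the generating function of $\varphi$ under $\PP_0$, so that $\sum_{t\ge0}u_tz^t=1/(1-f(z))$. We have $1-f(s)\sim\Gamma(1-\beta)\overline F(1/(1-s))$ as $s\uparrow1$. By Karamata's Tauberian theorem,
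\begin{equation}\label{e:weak}
\sum_{t=0}^nu_t\sim\frac1{\Gamma(1+\beta)\Gamma(1-\beta)\overline F(n)}\asymp\frac n{w_n}.
\end{equation}
This is (i) for $r=1$. For $2\le r\le m$, use \eqref{e:SRT} and $rp<1$.

(ii) We have $1-\operatorname{Re}f(e^{i\theta})\asymp\overline F(1/|\theta|)$ as $\theta\to0$; see \cite[Theorem 8.1.10]{BGT}. By aperiodicity, the left side is positive for $0<|\theta|\le\pi$. For $a\in[0,1]$ and real $x$, we have $1-a\cos x\ge\max\{1-a,(1-\cos x)/2\}$. Therefore
\begin{equation}\label{e:fourier}
|1-f(se^{i\theta})|\ge c\max\big\{\overline F(1/(1-s)),\ \overline F(1/|\theta|)\big\},\qquad \tfrac12\le s<1,\quad 0<|\theta|\le\pi.
\end{equation}
Let $r>1/p$ be an integer and $r'=r/(r-1)$. Then $r\ge2$ and $r'\beta<1$. By \eqref{e:fourier}, the functions $\theta\mapsto1/(1-f(se^{i\theta}))$ are bounded in $L^{r'}$, uniformly in $s$. By the Hausdorff--Young inequality, the sequences $(u_ts^t)_{t\ge0}$ are bounded in $\ell^r$. Now let $s\uparrow1$.

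(iii) For $k\ge3$, the relation $U_{2n}-U_n\asymp n/w_n^k$ follows from \eqref{e:SRT}. Let $k=2$, so that $\beta=1/2$. The lower bound follows from \eqref{e:weak} and the Cauchy--Schwarz inequality. For the upper bound take $s=1-1/n$. By convexity,
\[
|f'(se^{i\theta})|\le f'(s)\le n(1-f(s))\lesssim n\overline F(n).
\]
Parseval's identity and \eqref{e:fourier} give
\begin{align*}
n^2(U_{2n}-U_n)&\lesssim\sum_{t\ge0}t^2u_t^2s^{2t}\le\int_{-\pi}^\pi\frac{|f'(se^{i\theta})|^2}{|1-f(se^{i\theta})|^4}\,d\theta\\
&\lesssim n^2\overline F(n)^2\Big(\frac1{n\overline F(n)^4}+\int_{1/\pi}^n\frac{dx}{x^2\overline F(x)^4}\Big)\lesssim\frac n{\overline F(n)^2},
\end{align*}
because the last integrand is slowly varying. Thus $U_{2n}-U_n\lesssim n/w_n^2$.

For every critical $\beta$, the sequence $n/w_n^k$ is slowly varying. Summing over the $N$ dyadic blocks below $n$ gives $\liminf_nU_nw_n^k/n\ge cN$, with $c>0$ independent of $N$. So $q_n\to0$. It follows that $U_{2n}/U_n\to1$. Since $U_n$ is monotone, it is slowly varying, and hence so is $q_n$.
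\end{proof}

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be the set of common zeros of $k$ independent chains started at $0$. It is a possibly terminating renewal process with $\PP\{t\in\tau\}=u_t^k$; see \cite{AB} for a detailed study of such intersections. Put $r_d=\PP\{\tau_1>d\}$, where $\tau_1=\infty$ is allowed. Decomposing at the last renewal gives
\begin{equation}\label{e:last}
\sum_{t=0}^nu_t^k\,r_{n-t}=1.
\end{equation}
In particular, $r_d\downarrow1/U_\infty$ if $U_\infty<\infty$.

\begin{proof}[Proof of Theorem \ref{t:cap}]
\emph{Step 1: cardinalities.} Put $\ell_j(t)=w_n\one\{\lceil nt\rceil\in I_{j;n}\}$ for $0<t\le1$. Let $\lambda_{j;n}$ and $\lambda_{S;n}$ be the measures with densities $\ell_j$ and $\prod_{j\in S}\ell_j$.

By \eqref{e:incl}, the law of $I_{j;n}$ is invariant under the reflection $t\mapsto n+1-t$. So $\PP\{\min I_{j;n}=t\}=\overline F(t-1)/w_n$, and $\min I_{j;n}/n\Rightarrow Y_j$. For a chain started at $0$, the number of zeros in $[0,nt]$, multiplied by $\Gamma(1-\beta)\overline F(n)$, converges weakly as a process to $Z_1^\leftarrow(t)$; see \cite{Bing}. By the Markov property, $\lambda_{j;n}\Rightarrow\lambda_j$. This holds jointly in $j$ by independence. We claim that
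\begin{equation}\label{e:joint}
(\lambda_{S;n})_{S\in\cS}\Rightarrow(\lambda_S)_{S\in\cS}.
\end{equation}
For $m=1$ this has just been shown.

Let $m\ge2$, and put $\phi_n(s,t)=\EE[\ell_j(s)\ell_j(t)]=w_nu_{\lceil nt\rceil-\lceil ns\rceil}$. By \eqref{e:SRT}, $\phi_n\to\phi$ off the diagonal, and $(\phi_n)$ is bounded in $L^r$ for real $r\in(m,1/p)$. So $\phi_n\to\phi$ in $L^m$. For a partition $\cD'$, write $\mathsf A=\mathsf A_{\cD'}$ and let $\lambda_{S;n}^{\cD'}$ have density $\prod_{j\in S}\mathsf A\ell_j$. Then $\lambda_{S;n}^{\cD'}\Rightarrow\lambda_S^{\cD'}$ jointly in $S$. For continuous $f$,
\[
\EE\big(\lambda_{S;n}(f)-\lambda^{\cD'}_{S;n}(f)\big)^2=\iint f(s)f(t)\Big(\phi_n^m-2[(\mathsf A\otimes\mathrm{Id})\phi_n]^m+[(\mathsf A\otimes\mathsf A)\phi_n]^m\Big)ds\,dt.
\]
As $n\to\infty$, this converges to the same expression with $\phi$ in place of $\phi_n$. That expression tends to $0$ with the mesh of $\cD'$. With Proposition \ref{p:ilt}, this proves \eqref{e:joint}. Since $\lambda_S$ is atomless, $\#I_{S,D}/\vartheta_n\Rightarrow\lambda_S(D)$ jointly in $S$ and $D$.

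\emph{Step 2: capacities.} Given $I_{S;n}$, start an independent chain from $0$ at time $t$. Let $e(t)$ be the probability that it has no zero in $I_{S,D}\cap(t,n]$. Let $e_d(t)$ be the probability that it has no zero in $I_{S;n}\cap(t,t+d]$. Decomposing at the last visit gives
\[
\cp(I_{S,D})=\sum_{t\in I_{S,D}}e(t).
\]
Fix $d$ and discard the last $d$ integers of $nD$, which changes this sum by at most $d$. For the remaining $t\in nD$ we have $e(t)\le e_d(t)$, and by \eqref{e:incl},
\[
\EE\big[\one\{t\in I_{S;n}\}(e_d(t)-e(t))\big]\le w_n^{-m}\sum_{i>d}u_i^k.
\]
Given $t\in I_{S;n}$ and the past of the $m$ sets up to time $t$, the variable $e_d(t)$ has mean $r_d$. So the variables $\one\{t\in I_{S;n}\}(e_d(t)-r_d)$ are orthogonal at distances $d$ or more. Their sum therefore has second moment at most $2d\vartheta_n$. Since $\vartheta_n\to\infty$,
\[
\limsup_{n\to\infty}\vartheta_n^{-1}\EE\Big|\cp(I_{S,D})-\frac{\#I_{S,D}}{U_\infty}\Big|\le\sum_{i>d}u_i^k+r_d-\frac1{U_\infty}.
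\]
Letting $d\to\infty$ and using Step 1 proves \eqref{e:cap1}.

\emph{Step 3: double hits.} The left side of \eqref{e:cap2} is at most $\sum_{s\in I_{S,D}}\sum_{t\in I_{S',D'}}u_{t-s}$. If $\#(S\cap S')=r<m$, then by Proposition \ref{p:renewal}(i) the mean of this sum is at most
\[
w_n^{r-2m}\sum_{s,t\in[n]}u_{t-s}^{r+1}\lesssim\vartheta_n^2/w_n=o(\vartheta_n).
\]
If $S=S'$ and $D\ne D'$, the mean is at most $w_n^{-m}\sum_{i=1}^ni\,u_i^k$. This is $o(\vartheta_n)$ because $U_\infty<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
The sequence $U_n$ is slowly varying and $r_d$ is monotone. So \eqref{e:last} and Karamata's Tauberian theorem give $r_d\sim1/U_d$. We have $\PP\{\max I^*_n=t\}=w_n^{-k}r_{n-t}$. By the reflection symmetry,
\[
\PP\{\min I_n^*=t\}=w_n^{-k}r_{t-1},\qquad t\in[n].
\]
Summing over $t$ gives $\PP\{I^*_n\neq\emptyset\}\sim q_n$ and the uniform limit law.

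Given $\min I_n^*=t$, the set $I_n^*$ has the law of $(t+\tau)\cap[n]$. For $0<\delta<1$, the renewal property gives
\[
U_n\,\PP\{\tau\cap(\delta n,n]\ne\emptyset\}\le U_{2n}-U_{\lfloor\delta n\rfloor}=o(U_n).
\]
This completes (i).

The conditional mean of $\#I_n^*/U_n$ tends to $1$, so this sequence is tight. Next, truncate the increments of $\tau$ at $\delta n$ and apply Markov's inequality. For every $N\geq 0$,
\[
\PP\{\tau_N>\delta n\}\le N\,\frac{\EE(\tau_1\wedge\delta n)}{\delta n}=(1+o(1))\frac N{U_n}.
\]
Taking $N=\lfloor\delta U_n\rfloor$ gives $\PP\{\#I_n^*\le\delta U_n\mid I_n^*\ne\emptyset\}\le2\delta+o(1)$. This proves (ii).

For a finite nonempty set $T$, apply the Cauchy--Schwarz inequality to $\#(I\cap T)$ under $\mu$. This yields
\[
\cp(T)\ge(\#T)^2\Big/\sum_{s,t\in T}u_{t-s}.
\]
Take $T=I_n^*[N_n]$. By (ii), $N_n/\#T$ is tight. By the renewal property at $\tau_0,\ldots,\tau_{N_n-1}$, the denominator has conditional mean at most $2N_n\sum_{i\ge0}u_i^{k+1}$. This series converges by Proposition \ref{p:renewal}(ii), and (iii) follows.
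\end{proof}

\section{Auxiliary Results on Tails and Counting}\label{s:B}

The first lemma is the standard single jump principle. Let $\xi^*$ be the largest jump in the compound Poisson part of $X_0$, with $\xi^*=0$ if there is none.

\begin{lemma}\label{l:subexp}
We have $\PP\{X_0>x\}\sim\overline\nu(x)$ as $x\to\infty$. If $y_n\to\infty$ and $d_n\to\infty$, then
\[
\PP\{X_0>y_n,\ |X_0-\xi^*|>d_n\}=o(\overline\nu(y_n)).
\]
\end{lemma}

\begin{proof}
Fix $\alpha'\in(\alpha,1)$. For $y$ beyond some $y_0$ we have $Q'(y)\le\alpha'Q(y)/y$, and $Q(y)/y$ decreases. Hence $Q(x)-Q(x-y)\le\alpha'Q(y)$ for $y_0\le y\le x/2$. Also $Q(x)-Q(x-y)\to0$ as $x\to\infty$, locally uniformly in $y$. By dominated convergence,
\[
2\int_0^{x/2}e^{Q(x)-Q(x-y)-Q(y)}\,dQ(y)+e^{Q(x)-2Q(x/2)}\to2.
\]
So the law with tail $e^{-Q}$ is subexponential. By \cite[Theorem 1]{EGV}, the tail of the compound Poisson part of $X_0$ is equivalent to $\overline\nu$. Adding the independent variable $X_0^{(2)}$, which has a finite exponential moment, preserves this equivalence.

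Fix $d>0$. Consider the event that exactly one jump exceeds $y_n+d$ and the rest of $X_0$ lies in $[-d,d]$. Its probability is $(\PP\{|X_0|\le d\}+o(1))\overline\nu(y_n)$. On this event $X_0>y_n$ and $|X_0-\xi^*|\le d$. Subtract its probability from $\PP\{X_0>y_n\}$ and let $d\to\infty$.
\end{proof}

\begin{lemma}\label{l:rest}
Let $N_n,\kappa_n\ge1$ and $y_n\ge0$, with $\log N_n$, $\log\kappa_n$ and $y_n$ all $o(\log n)$. Put $c_0=\sup_{x\ge0}e^{Q(x)}\PP\{X_0>x\}$, which is finite.
\begin{enumerate}[label=(\roman*)]
\item For each $B>0$ and all large $n$,
\[
N_n\PP\{X_0>V(N_n)+a_ny\}\le c_0e^{-By},\qquad0\le y\le y_n.
\]
\item Let $T_n\subset[n]$ be nonempty random sets, independent of $X^{(2)}$ and of the pairs $(\Gamma_j,I_j)$ with $\Gamma_j>\kappa_n$. If $\#T_n/N_n$ and $N_n/\cp(T_n)$ are tight, then
\[
\max_{t\in T_n}X_t^{[\kappa_n]}=V(N_n)+o_P(a_n).
\]
\end{enumerate}
\end{lemma}

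\begin{proof}
By \eqref{e:v2}, for large $n$ we have $v(\log N_n+By)\le V(N_n)+a_ny$ for all $0\le y\le y_n$. This proves (i). The upper bound in (ii) follows from (i) by a union bound, since $B$ is arbitrary.

For the lower bound we may pass to a subsequence on which $N_n$ is bounded or tends to infinity. In the first case it suffices to note that $X^{[\kappa_n]}_{\min T_n}\ge X^{(2)}_{\min T_n}$. In the second case fix $\delta\in(0,1)$. Count the $j$ with $\Gamma_j>\kappa_n$, $\xi_j>V(\delta N_n)$ and $I_j\cap T_n\ne\emptyset$. By \eqref{e:mean}, given $T_n$ this count is Poisson with mean $(1+o(1))\cp(T_n)/(\delta N_n)$. So for small $\delta$, such a $j$ exists with probability close to $1$.

Let $t$ be the first point of $T_n$ that lies in such a set $I_j$. Then $X_t^{[\kappa_n]}\ge V(\delta N_n)+X_t^{(2)}$, and $t$ is independent of $X^{(2)}$. Finally, $V(N_n)-V(\delta N_n)=o(a_n)$ by \eqref{e:v2}.
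\end{proof}

The last lemma counts the $k$-sets in \eqref{e:Hn}. It shows that no single jump takes part in a positive fraction of them, which is why the critical limit is independently scattered.

\begin{lemma}\label{l:count}
Let $\beta$ be critical. Then $\zeta_n\asymp\log(1/q_n)$. Moreover, fix a realization of $(\Gamma_j)$ with $\Gamma_j/j\to1$. For every sequence $z_n\to\infty$ with $z_n=o(\log n)$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $G_n(z_n+c)\sim e^cG_n(z_n)$ for every $c\in\bbr$.
\item $\#\cH_n(z_n)\sim G_n(z_n)$, and for large $n$ the members of $\cH_n(z_n)$ contain only indices $j\le e^{3z_n}$.
\item $\max_j\#\{S\in\cH_n(z_n):j\in S\}=o(G_n(z_n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:v1},
\begin{equation}\label{e:g}
g_n(\gamma)-g_n(\gamma')=(1+o(1))\log(\gamma/\gamma')\quad\text{uniformly for }|\log\gamma|,|\log\gamma'|\le4z_n.
\end{equation}
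Since $g_n$ is increasing and $g_n(1)=0$, for large $n$ we have
\[
[1,e^{z_n/(2k)}]^k\subset\Delta_n(z_n)\subset[1,e^{2z_n}]^k.
\]
In particular $G_n(z_n)\to\infty$. Taking $z_n=\frac1{4k}\log(1/q_n)$ and then $z_n=4\log(1/q_n)$ shows that $\zeta_n$ eventually lies between these two values.

\emph{Step 1: degenerate points.} Fix an integer $R\ge2$. Call $\gamma$ \emph{degenerate} if one of its coordinates is less than $R$, or if two of them have ratio in $(1/2,2)$. We claim that the degenerate points of $\Delta_n(z_n)$ have volume $o(G_n(z_n))$.

Fix $N$ and consider the maps
\[
\Theta_i(\gamma)=\big(R^i\gamma_1,\ \tfrac12R^{-i}\gamma_2,\ \gamma_3,\ldots,\gamma_k\big),\qquad i=1,\ldots,N.
\]
Each has Jacobian $1/2$. By \eqref{e:g}, each changes $\sum_lg_n(\gamma_l)$ by $-\log2+o(1)$. So for large $n$ they map $\Delta'=\Delta_n(z_n)\cap\{\gamma_2\ge2R^N\}$ into $\Delta_n(z_n)$. The $N$ images of $\Delta'\cap\{\gamma_1<R\}$ are disjoint. So are the $N$ images of $\Delta'\cap\{1/2<\gamma_1/\gamma_2<2\}$. Each of these two sets therefore occupies at most a fraction $2/N$ of $\Delta_n(z_n)$.

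A point with a coordinate below $R$ lies in the bounded cube $[1,2R^N]^k$, or lies in the first set after a permutation of coordinates. Since $N$ is arbitrary, such points have volume $o(G_n(z_n))$, and this holds for every $R$. Any other degenerate point has a coordinate below $2R^N$, or lies in the second set after a permutation. The claim follows.

\emph{Step 2: proof of (i).} It suffices to take $c>0$. Let $\delta>0$ and $R\ge e^{c/k}$. By \eqref{e:g}, for large $n$ the dilation by $e^{c/k}$ maps $\Delta_n(z_n)$ into $\Delta_n(z_n+c+\delta)$. Its inverse maps the non-degenerate part of $\Delta_n(z_n+c-\delta)$ into $\Delta_n(z_n)$. By Step 1,
\[
\limsup_{n\to\infty}\frac{G_n(z_n+c-\delta)}{G_n(z_n)}\le e^c\le\liminf_{n\to\infty}\frac{G_n(z_n+c+\delta)}{G_n(z_n)}.
\]
Since $c$ and $\delta$ are arbitrary, (i) follows.

\emph{Step 3: proof of (ii) and (iii).} Put $e_j=(V(w_n)-\xi_j)/a_n$, which is nondecreasing in $j$. By \eqref{e:Vnu} and \eqref{e:g},
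\[
e_j-g_n(\gamma)=(1+o(1))\log(\Gamma_j/\gamma)+o(1),
\]
uniformly in $j\le e^{3z_n}$ and $\gamma\in[j,j+1)$. In particular $e_1=O(1)$ and $e_{\lfloor e^{3z_n}\rfloor}\sim3z_n$, which gives the bound on the indices. For large $n$ the difference $|e_j-g_n(\gamma)|$ is bounded by a constant $c_1$. Given $\delta>0$, we can choose $R$ so that it is at most $\delta$ for $j\ge R$ and large $n$.

Associate with each $k$-set $S$ the $k!$ unit cubes $\prod_l[j_l,j_l+1)$, one for each ordering $(j_1,\ldots,j_k)$ of $S$. If $S\in\cH_n(z_n)$ contains an index below $R$, its cubes lie in the degenerate part of $\Delta_n(z_n+kc_1)$. By Step 1 and (i), there are $o(G_n(z_n))$ such sets $S$. The cubes of the other members of $\cH_n(z_n)$ lie in $\Delta_n(z_n+k\delta)$, and they cover the non-degenerate part of $\Delta_n(z_n-k\delta)$. By Step 1 and (i), every limit point of $\#\cH_n(z_n)/G_n(z_n)$ lies in $[e^{-k\delta},e^{k\delta}]$. Letting $\delta\to0$ proves (ii).

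Finally, if a member of $\cH_n(z_n)$ contains $j$ but not $1$, then replacing $j$ by $1$ gives another member. So the maximum in (iii) is attained at $j=1$, where we have just seen that it is $o(G_n(z_n))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. S. Alexander and Q. Berger, Local asymptotics for the first intersection of two independent renewals, \emph{Electron. J. Probab.} \textbf{21} (2016); arXiv:1603.05531.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} \textbf{17} (1989), 9--25.

\bibitem{BOW} S. Bai, T. Owada and Y. Wang, A functional non-central limit theorem for multiple-stable processes with long-range dependence, \emph{Stochastic Process. Appl.} \textbf{130} (2020); arXiv:1902.00628.

\bibitem{BW} S. Bai and Y. Wang, Phase transition for extremes of a family of stationary multiple-stable processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60} (2024); arXiv:2110.07497.

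\bibitem{Bing} N. H. Bingham, Limit theorems for occupation times of Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{17} (1971), 1--22.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, \emph{Electron. J. Probab.} \textbf{24} (2019); arXiv:1612.07635.

\bibitem{Chen} Z.-L. Chen, Moderately heavy extreme values under extreme long range dependence, arXiv:2505.23103 (2025).

\bibitem{CS22} Z. Chen and G. Samorodnitsky, Extremal clustering under moderate long range dependence and moderately heavy tails, \emph{Stochastic Process. Appl.} \textbf{145} (2022), 86--116.

\bibitem{CS24} Z. Chen and G. Samorodnitsky, A new shape of extremal clusters for certain stationary semi-exponential processes with moderate long range dependence, \emph{Bernoulli} \textbf{30} (2024), 1105--1153. Our comparisons refer to arXiv:2107.01517.

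\bibitem{EGV} P. Embrechts, C. M. Goldie and N. Veraverbeke, Subexponentiality and infinite divisibility, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{49} (1979), 335--347.

\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, \emph{Comment. Math. Helv.} \textbf{37} (1962), 221--234.

\bibitem{LS} C. Lacaux and G. Samorodnitsky, Time-changed extremal process as a random sup measure, \emph{Bernoulli} \textbf{22} (2016); arXiv:1410.2491.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{OTV} G. L. O'Brien, P. J. J. F. Torfs and W. Vervaat, Stationary self-similar extremal processes, \emph{Probab. Theory Related Fields} \textbf{87} (1990), 97--119.

\bibitem{Res} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes}, Springer, 1987.

\bibitem{Sam} G. Samorodnitsky, \emph{Stochastic Processes and Long Range Dependence}, Springer, 2016.

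\bibitem{SW} G. Samorodnitsky and Y. Wang, Extremal theory for long range dependent infinitely divisible processes, \emph{Ann. Probab.} \textbf{47} (2019), 2529--2562.

\bibitem{Whitt} W. Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\end{thebibliography}

\end{document}
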